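\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\gal{{\mathrm{Gal}}}
\newcommand\cS{{\mathcal S}}
\newcommand\cA{{\mathcal A}}
\newcommand\cX{{\mathcal X}}
\newcommand\gl{{\mathfrak l}}
\newcommand\eps{\varepsilon}

\title{Mazur's Method for the Non-split Cartan Curve in Cyclotomic Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K=\Q(\mu_{M^\infty})$. We prove an integrality theorem of Mazur's type for the $K$-points of $X_0(p)$, $X_{\mathrm{split}}(p)$ and $X_{\mathrm{nonsplit}}(p)$. As a consequence, let $E/K$ be an elliptic curve whose $j$-invariant lies in no multiquadratic field and is non-integral at all places above some prime $\ell\nmid M\varphi(M)$. Then the Galois representation on $E[p]$ is irreducible for all primes $p\ne\ell$ above a bound depending only on~$M$, and it is surjective for all these primes outside an explicit set. Neither the degree of $j_E$ nor~$\ell$ enters the bound.

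\medskip\noindent
AMS 2020 Mathematics Subject Classification 11G18 (primary), 11G05, 11F67 (secondary).
\end{abstract}

\section{Introduction}

Fix an integer $M\ge3$, and put
$$
K=\bigcup_n\Q(\mu_{M^n}),\qquad M'=M\varphi(M).
$$
Let $K_0$ be the compositum of the quadratic subfields of~$K$, which is a number field. For an elliptic curve $E/K$ and a prime~$p$, let $\rho_{E,p}:\gal(\bar\Q/K)\to\GL_2(\F_p)$ be the representation on $E[p]$. We write $X_{\mathrm{split}}(p)$ and $X_{\mathrm{nonsplit}}(p)$ for the modular curves attached to the normalizers of the two kinds of Cartan subgroups.

Call a prime number~$\ell$ a \emph{pole} of $j\in K$ if $|j|_v>1$ for every place $v\mid\ell$ of~$K$. Call a prime~$p$ \emph{generic} if the largest divisor of $p-1$ composed of primes dividing~$M'$ is at most $p^{1/50}$. Summing over such divisors shows that only $O(x^{0.99})$ primes up to~$x$ are not generic.

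\begin{theorem}
\label{tint}
There is an effective constant $p_0=p_0(M)$ with the following property. Let $p>p_0$ be a prime, $E$ an elliptic curve over~$K$, and $\ell\nmid M'p$ a pole of~$j_E$. Then $j_E\in K_0$ in each of the following cases.
\begin{enumerate}
\item[(a)] The image of $\rho_{E,p}$ lies in a Borel subgroup.
\item[(b)] The image lies in the normalizer of a split or non-split Cartan subgroup, $p$ is generic, and $\ell\nmid p-1$.
\item[(c)] The image lies in the normalizer of a Cartan subgroup, and $[K_v(\mu_p):K_v]>2$ for $v\mid\ell$.
\end{enumerate}
\end{theorem}

The proof occupies Section~\ref{sproof}, and Sections~\ref{sL} and~\ref{sdiv} prepare for it. The main case is~(b). For example, let $\Q_\infty$ be the cyclotomic $\Z_q$-extension of~$\Q$ for an odd prime~$q$, and let $p>p_0(q)$ be generic. Then a non-cuspidal point of $X_{\mathrm{nonsplit}}(p)(\Q_\infty)$ with $j\notin\Q$ is integral at every prime which is inert in $\Q_\infty$ and does not divide $q(q-1)p(p-1)$.

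Serre~\cite{Se72} asked whether $\rho_{E,p}$ is surjective for all non-CM curves over a given number field once $p$ is large. Theorem~\ref{tint} gives a partial answer over the infinite field~$K$.

\begin{theorem}
\label{tserre}
Let $E/K$ be an elliptic curve such that $j_E\notin K_0$ and $j_E$ has a pole $\ell\nmid M'$. Let $p>p_0(M)$ be a prime other than~$\ell$. Then $\rho_{E,p}$ is irreducible. It is surjective, except possibly when both of the following hold:
\begin{enumerate}
\item[(i)] $[K_v(\mu_p):K_v]\le2$ for $v\mid\ell$;
\item[(ii)] $p$ is not generic, or $p\equiv1\bmod\ell$.
\end{enumerate}
\end{theorem}

Over~$\Q$, Mazur~\cite{Ma78} settled the Borel case of Serre's question. The split Cartan case is due to Bilu and Parent~\cite{BP11}, with the small primes treated in \cite{BPR13,BDMTV}. Both arguments begin with an integrality theorem, obtained from a quotient of rank zero of a modular Jacobian. No such quotient is expected for $X_{\mathrm{nonsplit}}(p)$, because all the factors of its Jacobian have root number $-1$, by Chen's isogeny~\cite{Ch98}. Darmon and Merel~\cite{DM97} and Lemos~\cite{Le19} avoided this obstacle by adding a level structure. Ellenberg~\cite{El04} and Le Fourn~\cite{LF16} avoided it for $\Q$-curves by a quadratic twist. Najman and \c{T}urca\c{s}~\cite{NT21} proved irreducibility for curves with multiplicative reduction at a suitable inert prime, with a bound depending on the degree.

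More recently, \c{T}urca\c{s}~\cite{Tu26} deduced uniformity in each degree~$d$ from the Bombieri--Lang conjecture. He also reports an announcement by Alp\"oge of that conjecture and of a bound $O(d^4)$ in Serre's question. Bounds which grow with~$d$ give no uniformity over~$K$, and these results are not used here.

We twist by all the characters of $\gal(K/\Q)$ at once. Kato's theorem~\cite{Ka04} turns a non-zero twisted $L$-value into a relation among the $\ell$-adic parameters of the conjugates of~$E$. (Merel~\cite{Me01} already used Kato's theorem to study points over cyclotomic fields.) The newform giving the relation may change with the character, but the linear term of the relation does not. So one newform for each character and each principal series type at~$p$ is enough, and we never need a quotient of rank zero over~$K$. These newforms are found, uniformly in the conductor, by combining Petersson's formula, as in \cite{Du95,El04}, with Rohrlich's average over Galois conjugates~\cite{Ro84}.

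These results fall short of a solution of Serre's problem. They say nothing about $j_E\in\Q$, since for the trivial character the root number obstruction remains. I have also not been able to remove the hypothesis that $j_E$ has a pole, or the exceptional primes in Theorem~\ref{tserre}.

\paragraph{Convention}
Implied constants are effective and depend only on~$M$, unless indicated otherwise. The prime~$p$ is large in terms of~$M$. We fix an embedding $\bar\Q\subset\C$ and identify Dirichlet characters with Galois characters through the arithmetic Frobenius. The divisor function is $d(n)$.

\section{Twisted $L$-values}
\label{sL}

We consider two kinds of spaces $\cS\subset S_2(\Gamma_0(N))$. Each is spanned by newforms, the Fricke involution acts on it by a sign~$\eta$, and we attach to it a number~$B$.
\begin{itemize}
\item The space $\cS_\pm$ is the $\pm1$-eigenspace of $w_p$ in $S_2(\Gamma_0(p))$. Here $(N,\eta,B)=(p,\pm1,p)$.
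\item For an even character $\chi\ne1$ modulo~$p$, the space $\cS_\chi$ is spanned by the twists $h\otimes\bar\chi$ of the newforms $h\in S_2(p,\chi^2)$. These twists are newforms of level $p^2$ with trivial character and Fricke eigenvalue $\chi(-1)=1$, see~\cite{AL78}. Here $(N,\eta,B)=(p^2,1,p^{3/2})$.
\end{itemize}

\begin{proposition}
\label{pnv}
Let $\cS$ be $\cS_+$, $\cS_-$ or $\cS_\chi$, and in the last case assume that $p$ is generic. Let $\psi$ be a primitive Dirichlet character whose conductor~$m$ divides a power of~$M$, and assume $\psi^2\ne1$. If $p>p_0(M)$, then $L(f,\psi,1)\ne0$ for some newform $f\in\cS$.
\end{proposition}

We first construct some test forms.

\begin{lemma}
\label{lpet}
For $1\le k<p$ there is a form $F_k\in\cS$ whose Fourier coefficients satisfy
\begin{equation}
\label{eb}
b_k(n)=k\delta_{k,n}+O_k(n/B),\qquad b_k(n)\ll_k d(n)n^{1/2}.
\end{equation}
\end{lemma}

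\begin{proof}
Let $\xi$ be an even character modulo~$p$. Petersson's formula \cite[Chapter~14]{IK04} reads
\begin{equation}
\label{epet}
\sum_h\omega_h\overline{a_k(h)}a_n(h)=\sqrt{kn}\Bigl(\delta_{k,n}-2\pi\sum_{p\mid c}\frac{S_\xi(k,n;c)}cJ_1\Bigl(\frac{4\pi\sqrt{kn}}c\Bigr)\Bigr).
\end{equation}
Here $h$ runs over the newforms in $S_2(p,\xi)$, and the $\omega_h$ are positive weights.

We have $S_\xi(k,n;c)\ll_kd(c)c^{1/2}$. Indeed, by twisted multiplicativity this is Weil's bound, except for a factor of modulus $p^i$ with $i\ge2$. For that factor the usual stationary phase evaluation applies, because $\xi$ is constant on classes modulo~$p$. As $|J_1(x)|\le x/2$, the sum~\eqref{epet} equals $k\delta_{k,n}+O_k(np^{-3/2})$. In particular $\sum\omega_h\ll1$.

For $\cS_\chi$, take $\xi=\chi^2$ and
$$
F_k=\chi(k)\sum_h\omega_h\overline{a_k(h)}\,h\otimes\bar\chi .
$$
For $\cS_\pm$, take $\xi=1$ and
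$$
F_k=\sum_h\omega_h\bigl(1\mp a_p(h)\bigr)a_k(h)\,h .
$$
In the second case $a_p(h)a_n(h)=a_{pn}(h)$, so we also need~\eqref{epet} for the pair $(k,pn)$. The sum $S(k,pn;pc')$ vanishes if $p\mid c'$. Otherwise its factor at~$p$ is a Ramanujan sum equal to $-1$, and the whole sum is $O_k(d(c')c'^{1/2})$. The additional term is therefore $O_k(n/p)$.

This proves the first estimate in~\eqref{eb}. The second follows from $|a_n(h)|\le d(n)n^{1/2}$.
\end{proof}

\paragraph{Proof of Proposition~\ref{pnv}}
Suppose that $L(F,\psi,1)=0$ for all $F\in\cS$. Let $g(\psi)$ be the Gauss sum, and put $w(\psi)=\eta\psi(N)g(\psi)^2/m$. For positive $X,Y$ with $XY=Nm^2$, the functional equation gives
\begin{equation}
\label{eafe}
0=L(F_k,\psi,1)=\sum_n\frac{b_k(n)\psi(n)}ne^{-2\pi n/X}-w(\psi)\sum_n\frac{b_k(n)\bar\psi(n)}ne^{-2\pi n/Y}.
\end{equation}

\paragraph{The first case: $m\le p^{1/5}$}
There is a finite set of positive integers prime to~$M$, depending only on~$M$, which generates $(\Z/M^n\Z)^\times$ for every~$n$. Choose $k_1$ in this set with $\psi(k_1)^2\ne1$.

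Take $X=Y=m\sqrt N$, so that $X/B=mp^{-1/2}$. By~\eqref{eb} and~\eqref{eafe},
$$
\psi(k)^2-w(\psi)\ll mp^{-1/2}\qquad(k=1,k_1).
$$
Subtracting gives $\psi(k_1)^2-1\ll mp^{-1/2}$. But $\psi(k_1)^2$ is a non-trivial root of unity of order at most~$m$, so $|\psi(k_1)^2-1|\ge1/m$. Thus $m^2\gg p^{1/2}$, which is false for large~$p$.

\paragraph{The second case: $m>p^{1/5}$}
Let $r$ be the order of~$\psi$. Every prime factor of~$r$ divides~$M'$. Since $\psi$ is primitive, $r\ge m/(2M)$, so the kernel of~$\psi$ has at most $2M$ elements.

Put $e=\gcd(r,M')$ if $\cS=\cS_\pm$, and $e=\gcd(r,M'(p-1))$ if $\cS=\cS_\chi$. For $a\equiv1\bmod e$, some automorphism of~$\C$ takes $\psi$ to $\psi^a$ and, in the case of $\cS_\chi$, fixes~$\chi$. This automorphism permutes the newforms in~$\cS$. By Shimura's theorem~\cite{Sh77}, the vanishing of $L(f,\psi,1)$ is preserved when $f$ and $\psi$ are conjugated together. Hence~\eqref{eafe} holds for all these~$\psi^a$, and we average it over~$a$, with $k=1$.

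Let $U=\{u\in(\Z/m\Z)^\times:\psi(u)^e=1\}$. Then
$$
|U|\le2Me\ll p^{1/50}.
$$
This is the only place where genericity is used. The average of $\psi^a(n)$ is $\psi(n)$ if $n\in U$, and $0$ otherwise. Opening the Gauss sums, we find that for $n$ prime to~$m$ the average of $w(\psi^a)\bar\psi^a(n)$ is
$$
\frac\eta m\sum_{u\in U}\psi(u)S(1,unN^{-1};m)\ll|U|m^{-9/20}.
$$
Choose
$$
Y=Bp^{-1/20}m^{9/20},\qquad X=(N/B)p^{1/20}m^{31/20}.
$$
By~\eqref{eb}, the average of the second term of~\eqref{eafe} is
$$
\ll|U|m^{-9/20}(1+Y/B)\ll|U|p^{-1/20}.
$$

In the average of the first term, $n=1$ contributes $1+O(p^{-1/20})$, and the range $1<n\le m$ contributes $O(|U|/B)$. For $n>m$, the two bounds~\eqref{eb} together give
$$
b_1(n)/n\ll B^{-1/4}\bigl(d(n)n^{-1/2}\bigr)^{3/4}\ll B^{-1/4}n^{-0.37}.
$$
These $n$ lie in $|U|$ classes modulo~$m$, so they contribute $O(|U|B^{-1/4}X^{0.63}/m)$. In this bound the exponent of~$m$ is $0.63\cdot1.55-1<0$. The exponent of~$p$ is $-0.375+0.63\cdot0.55<-1/40$ for~$\cS_\chi$, and it is smaller for~$\cS_\pm$.

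Altogether,
$$
0=1+O\bigl(|U|p^{-1/40}\bigr)=1+O\bigl(p^{-1/200}\bigr),
$$
which is impossible for large~$p$. \qed

\section{A Divisor Attached to a Cartan Structure}
\label{sdiv}

Let $\ell\nmid M'p$ be a prime; note that $\ell$ is odd. Fix an embedding $\bar\Q\subset\bar\Q_\ell$. Write $|\cdot|$ for the absolute value with $|\ell|=1/\ell$, and $\gl$ for the maximal ideal of~$\bar\Z_\ell$. Fix also a primitive $p$-th root of unity~$\zeta$.

We use the model of $X_1(p)$ which classifies pairs $(E,R)$, where $R$ is a point of order~$p$. The Hecke and diamond operators act on divisors by
$$
T_n(E,R)=\sum_{|C|=n}(E/C,R)\quad(p\nmid n),\qquad\langle a\rangle(E,R)=(E,aR).
$$

The pair $(\mathbb G_m/t^{p\Z},t)$ describes a formal neighbourhood of a cusp, with parameter~$t$. At this cusp, the expansion of the differential of a newform $h=\sum a_nq^n$ of level~$p$ is that of its Fricke transform. We may therefore normalize the differential to be $\sum\bar a_nt^n\,dt/t$. By the $q$-expansion principle it is then $\ell$-integral at every cusp.

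Integration of this differential defines a Hecke-equivariant linear map
$$
\lambda_h:J_1(p)(\bar\Q)\otimes\bar\Q\to\bar\Q_\ell .
$$
By the Manin--Drinfeld theorem, $\lambda_h$ kills the cuspidal divisors. So if a divisor of degree~$0$ is supported in the residue discs of the cusps, its image is found by formal integration from those cusps. The same applies to $X_0(p)$, where we normalize the differential at~$\infty$.

We use Kato's theorem \cite[Theorem~14.2]{Ka04} in the following form.

\begin{theorem}[Kato]
\label{tkato}
Let $J$ be $J_1(p)$ or $J_0(p)$, let $h$ be a newform occurring in~$J$, and let $\xi$ be a Dirichlet character with $L(h\otimes\bar\xi,1)\ne0$. Then the $h$-component of $J(\bar\Q)\otimes\bar\Q$ has no non-zero vector on which $\gal(\bar\Q/\Q)$ acts through~$\xi$. In particular, $\lambda_h$ vanishes on the $\xi$-eigenspace.
\end{theorem}

Here and below the Galois group acts on the points and not on the coefficients.

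Let $F=\Q(\mu_{M^n})$ and $G=\gal(F/\Q)$. For the rest of this section, $E/F$ is an elliptic curve whose Galois image modulo~$p$ lies in the normalizer of a Cartan subgroup. We assume that $\ell$ is a pole of~$j_E$ and that $\ell\nmid p-1$.

Choose a non-zero element $\theta$ of trace~$0$ in the Cartan algebra. Then $\theta^2=\eps\in\F_p^\times$, and $\gal(\bar\Q/F)$ preserves $\theta$ up to sign. The Weil pairing defines a quadratic form~$Q$ on $E[p]$ by
$$
e_p(R,\theta R)=\zeta^{Q(R)}.
$$
Its discriminant in a symplectic basis is~$4\eps$.

For an even character $\chi\ne1$ modulo~$p$, put
$$
D_\chi(E)=\sum_{Q(R)\ne0}\bar\chi\bigl(Q(R)\bigr)\,(E,R).
$$
This divisor does not depend on the sign of~$\theta$. It has degree~$0$, because $Q$ takes all non-zero values equally often. Transporting~$\theta$ defines $D_\chi(\tau E)$ for every $\tau\in G$. The Galois equivariance of the Weil pairing gives
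\begin{equation}
\label{egal}
g\,D_\chi(E)=\chi(g)D_\chi(gE)\qquad\bigl(g\in\gal(\bar\Q/\Q)\bigr).
\end{equation}

Each $\tau E$ is isomorphic over $\bar\Q_\ell$ to a Tate curve $\mathbb G_m/q_\tau^\Z$. The prime~$\ell$ is unramified in~$F$, and the Galois image has order prime to~$p$. Hence the valuation of $q_\tau$ is a positive multiple of~$p$, and any $p$-th root $t_\tau$ of $q_\tau$ satisfies
$$
0<|t_\tau|\le1/\ell .
$$

Write the $p$-torsion points as $\zeta^xt_\tau^y$, so that $Q$ becomes a binary form $Q(x,y)$ of discriminant~$4\eps$. Changing the root $t_\tau$ translates the variable in $Q(z,1)$. Thus there is a unique choice of $t_\tau$ for which $Q(z,1)=\pm Q_A(z)$, where
$$
Q_A(z)=Az^2-\eps/A\quad(A\in\F_p^\times),\qquad Q_0(z)=2\sqrt\eps\,z .
$$
The value $A=0$ occurs only in the split case. Let $\cA$ be the set of possible~$A$ up to sign; it indexes the cusps of the Cartan curve. Let $A_\tau\in\cA$ be the class attached to~$\tau E$, and put
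$$
\kappa(\chi,A)=\sum_{z\in\F_p}\bar\chi\bigl(Q_A(z)\bigr)\zeta^z .
$$

Call a power series \emph{admissible} if it has the form $\sum_{n\ge1}c_nT^n/n$ with $c_n\in\bar\Z_\ell$.

\begin{proposition}
\label{prel}
Let $p>p_0(M)$ be generic. Let $\chi\ne1$ be an even character modulo~$p$, and $\psi$ a character of~$G$ with $\psi^2\ne1$. Then there are admissible series $\Lambda_A(T)=\kappa(\chi,A)T+\cdots$, for $A\in\cA$, such that
$$
\sum_{\tau\in G}\psi(\tau)\Lambda_{A_\tau}(t_\tau)=0.
$$
\end{proposition}

\begin{proof}
By~\eqref{egal}, the Galois group acts on $\sum_\tau\psi(\tau)D_\chi(\tau E)$ through $\chi\bar\psi$. Proposition~\ref{pnv} provides a newform $h\in S_2(p,\chi^2)$ with $L(h\otimes\bar\chi\psi,1)\ne0$. By Theorem~\ref{tkato},
$$
\sum_\tau\psi(\tau)\lambda_h\bigl(D_\chi(\tau E)\bigr)=0 .
$$

We compute each term. Write $t=t_\tau$, $A=A_\tau$ and $\Phi(T)=\sum\bar a_n(h)T^n/n$. For $y\ne0$ and $z=x/y$, the point $(\tau E,\zeta^xt^y)$ is the image under $\langle y\rangle$ of the point with parameter $\zeta^zt$. Its integral is therefore $\chi^2(y)\Phi(\zeta^zt)$. Its coefficient in $D_\chi(\tau E)$ is $\bar\chi(y^2Q_A(z))$. So these points contribute
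$$
(p-1)\sum_z\bar\chi\bigl(Q_A(z)\bigr)\Phi(\zeta^zt).
$$

The points with $y=0$ lie in the discs of cusps whose parameter is $q_\tau=t^p$. They contribute an admissible series in~$t$ with no linear term, which depends only on $h$, $\chi$ and~$A$. Dividing by the $\ell$-adic unit $p-1$ completes the proof.
\end{proof}

The linear terms in Proposition~\ref{prel} do not depend on~$\psi$. We now show that they separate the cusps.

\begin{lemma}
\label{lsep}
Let $p$ be large, and let $A,A'$ be distinct elements of~$\cA$. Then the vectors $\bigl(\kappa(\chi,A)\bigr)_\chi$ and $\bigl(\kappa(\chi,A')\bigr)_\chi$, indexed by the even characters $\chi\ne1$, are linearly independent modulo~$\gl$.
\end{lemma}

\begin{proof}
For $y\in\F_p^\times/\{\pm1\}$ put
$$
k_y(A)=\sum_{Q_A(z)=\pm y}\zeta^z,
$$
so that $\kappa(\chi,A)=\sum_y\bar\chi(y)k_y(A)$. Suppose that there is a linear relation modulo~$\gl$, with coefficients $\alpha,\alpha'$. Since $\ell\nmid p-1$, Fourier inversion shows that
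$$
\alpha k_y(A)+\alpha'k_y(A')\equiv\gamma\pmod\gl
$$
with $\gamma$ independent of~$y$.

For $A\ne0$, the equation $Q_A(z)=\pm y$ means $(Az)^2=\eps\pm Ay$. If both $\eps+Ay$ and $\eps-Ay$ are non-residues, then $k_y(A)=0$. If one is a non-zero square and the other a non-residue, then $k_y(A)=\zeta^z+\zeta^{-z}$ with $z\ne0$, which is a unit.

Assume first that $AA'\ne0$. The four linear polynomials $\eps\pm Ay$, $\eps\pm A'y$ have distinct roots. By Weil's bound, each pattern of their Legendre symbols occurs for $p/16+O(p^{1/2})$ values of~$y$. The pattern with four non-residues gives $\gamma\equiv0$. The patterns with exactly one residue then give $\alpha\equiv\alpha'\equiv0$.

Now assume that $A'=0$ and $A\ne0$. Then $k_y(0)=\zeta^u+\zeta^{-u}$ with $u=y/(2\sqrt\eps)$, and these values are distinct modulo~$\gl$ for distinct classes~$y$. Two classes with $k_y(A)=0$ give $\alpha'\equiv\gamma\equiv0$. A class for which $k_y(A)$ is a unit then gives $\alpha\equiv0$.
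\end{proof}

\section{Proof of Theorem~\ref{tint}}
\label{sproof}

The following statement takes the place of the formal immersion in Mazur's argument.

\begin{proposition}
\label{pdesc}
Let $\ell$ be an odd prime, $G$ a finite abelian group of order prime to~$\ell$, and $\sigma\in G$. Let $\cX$ and $\cA$ be finite sets, and let $\kappa:\cX\times\cA\to\bar\Z_\ell$ be a function. Assume that the vectors $\kappa(\cdot,A)$ are non-zero and pairwise linearly independent modulo~$\gl$. For each $\tau\in G$, let $A_\tau\in\cA$, and let $t_\tau\in\bar\Q_\ell$ satisfy $0<|t_\tau|\le1/\ell$.

Suppose that for every $x\in\cX$ and every character $\psi$ of~$G$ with $\psi(\sigma)\ne1$ there are admissible series $\Lambda_A(T)=\kappa(x,A)T+\cdots$, which may depend on $x$ and~$\psi$, such that
\begin{equation}
\label{erel}
\sum_\tau\psi(\tau)\Lambda_{A_\tau}(t_\tau)=0 .
\end{equation}
Then $A_{\sigma\tau}=A_\tau$ and $t_{\sigma\tau}=t_\tau$ for all $\tau\in G$.
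\end{proposition}

\begin{proof}
For $|t|,|t'|\le1/\ell$ and $n\ge2$ we have
\begin{equation}
\label{econ}
\Bigl|\frac{t'^n-t^n}n\Bigr|=\Bigl|\sum_{i=1}^n\binom{n-1}{i-1}t^{n-i}\frac{(t'-t)^i}i\Bigr|\le\frac{|t'-t|}\ell ,
\end{equation}
because $\ell$ is odd. Define
$$
\delta_\tau=\begin{cases}|t_{\sigma\tau}-t_\tau|&\text{if }A_{\sigma\tau}=A_\tau,\\
\max\bigl(|t_{\sigma\tau}|,|t_\tau|\bigr)&\text{otherwise,}\end{cases}
\qquad\delta=\max_\tau\delta_\tau ,
$$
and put
$$
u_x(\tau)=\kappa(x,A_{\sigma\tau})t_{\sigma\tau}-\kappa(x,A_\tau)t_\tau .
$$
The hypothesis on~$\kappa$ gives $\max_x|u_x(\tau)|=\delta_\tau$.

If $\psi(\sigma)=1$, then $\sum_\tau\psi(\tau)u_x(\tau)=0$. If $\psi(\sigma)\ne1$, then~\eqref{erel} and its translate by~$\sigma$ give
$$
\sum_\tau\psi(\tau)\bigl(\Lambda_{A_{\sigma\tau}}(t_{\sigma\tau})-\Lambda_{A_\tau}(t_\tau)\bigr)=0 .
$$
By~\eqref{econ}, each bracket differs from $u_x(\tau)$ by at most $\delta/\ell$. (When the two cusps are different, apply~\eqref{econ} to each series separately, with $t=0$.)

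Thus $\bigl|\sum_\tau\psi(\tau)u_x(\tau)\bigr|\le\delta/\ell$ for every character~$\psi$. Since $\ell\nmid|G|$, Fourier inversion gives $|u_x(\tau)|\le\delta/\ell$ for all $x$ and~$\tau$. Hence $\delta\le\delta/\ell$, so $\delta=0$. As no $t_\tau$ is zero, this is the assertion.
\end{proof}

Now let $E$, $p$ and $\ell$ be as in Theorem~\ref{tint}. Choose $F=\Q(\mu_{M^n})$ so large that $E$ is defined over~$F$ and has the same image modulo~$p$ over~$F$ as over~$K$. The prime $\ell$ is unramified in~$F$ and does not divide the order of $G=\gal(F/\Q)$. Each conjugate $\tau E$ becomes a Tate curve over $\bar\Q_\ell$, with some parameter~$q_\tau$.

Let $\sigma$ be a square in~$G$. Then $\psi(\sigma)\ne1$ implies $\psi^2\ne1$. In each of the three cases we verify the hypotheses of Proposition~\ref{pdesc}, with data $(A_\tau,t_\tau)$ which determine~$q_\tau$. It will follow that $q_\sigma=q_1$, and so $\sigma(j_E)=j_E$. The fixed field of the squares lies in~$K_0$, so this proves the theorem.

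\paragraph{Case (a)}
A stable line $C\subset E[p]$ gives a point $P\in X_0(p)(F)$. If $\tau C=\mu_p$ on the Tate curve, put $A_\tau=\infty$ and $t_\tau=q_\tau$. Otherwise $\tau C$ is generated by a $p$-th root $t_\tau$ of $q_\tau$, and we put $A_\tau=0$.

In the second situation, $t_\tau$ is the parameter at~$\infty$ of $w_p(\tau P)$. So in both situations $t_\tau$ lies in the completion of~$F$, and $|t_\tau|\le1/\ell$.

For a newform $f\in\cS_\eta$ write $\Phi_f(T)=\sum a_n(f)T^n/n$. Then
$$
\lambda_f(\tau P-\infty)=\begin{cases}\Phi_f(t_\tau)&\text{if }A_\tau=\infty,\\ \eta\Phi_f(t_\tau)&\text{if }A_\tau=0.\end{cases}
$$
Take $\cX=\{\pm1\}$, with $\kappa(\eta,\infty)=1$ and $\kappa(\eta,0)=\eta$. These two vectors are independent modulo~$\gl$, since $\ell$ is odd. Proposition~\ref{pnv} and Theorem~\ref{tkato}, applied to $\sum_\tau\psi(\tau)(\tau P-\infty)$, give~\eqref{erel}.

\paragraph{Case (b)}
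Let $\cX$ be the set of even characters $\chi\ne1$ modulo~$p$, and use the data of Section~\ref{sdiv}. The hypotheses of Proposition~\ref{pdesc} are Lemma~\ref{lsep} and Proposition~\ref{prel}.

\paragraph{Case (c)}
By Tate's uniformization, the local Galois image on $\tau E[p]$ contains an element which preserves $\mu_p$ and whose eigenvalues have ratio in $\F_p^\times\setminus\{\pm1\}$. The normalizer of a non-split Cartan subgroup has no such element, so the Cartan subgroup is split. Moreover, the element lies in the Cartan subgroup itself.

Let $C_1,C_2\subset E[p]$ be the two lines preserved by the Cartan subgroup. Then one of $\tau C_1,\tau C_2$ is~$\mu_p$. The other is generated by a $p$-th root $t_\tau$ of~$q_\tau$, and $|t_\tau|\le1/\ell$ as in Section~\ref{sdiv}.

The divisor $D=(E,C_1)+(E,C_2)-2\infty$ on $X_0(p)$ is defined over~$F$. For a newform $f\in\cS_+$,
$$
\lambda_f(\tau D)=\Phi_f(t_\tau)+\Phi_f(t_\tau^p).
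$$
This is an admissible series in $t_\tau$ with linear coefficient~$1$. Take $\cX$ and $\cA$ to have one element each, and $\kappa=1$. Proposition~\ref{pnv} and Theorem~\ref{tkato} again give~\eqref{erel}. \qed

\section{Proof of Theorem~\ref{tserre}}

Irreducibility follows from case~(a) of Theorem~\ref{tint}.

Since $p$ is unramified in~$K$, the determinant of $\rho_{E,p}$ is surjective. If $\rho_{E,p}$ is irreducible but not surjective, its image therefore lies in the normalizer of a Cartan subgroup, or has projective image $A_4$, $S_4$ or~$A_5$, see \cite[Section~2]{Se72}. Serre showed that the last three groups do not occur over a $p$-adic field of ramification index less than $(p-1)/6$, see \cite[Introduction]{Ma77}. In our situation this index is~$1$.

There remains the normalizer of a Cartan subgroup. If (i) fails, it is excluded by case~(c) of Theorem~\ref{tint}. If (ii) fails, it is excluded by case~(b). \qed

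\end{document}
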